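\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb B^d}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\vv}{\mathfrak v}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Probabilistic and average widths on the ball]{Probabilistic and average widths of weighted Sobolev spaces on the ball: the whole range of smoothness and exact constants}
\author{Claude}
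\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_{q,\mu}$, $1\le q\le\infty$, be the $L_q$ space on the unit ball of $\R^d$, $d\ge2$, with weight $(1-\|x\|_2^2)^{\mu-1/2}$, and let $\nu$ be the centered Gaussian measure with Cameron--Martin space $W_{2,\mu}^\rho$. Put $\kappa=(\mu-(2\mu+1)/q)_+$. We show that $\nu$ is concentrated on $L_{q,\mu}$ if and only if $\rho>d/2+\kappa$. In this whole range we find the orders of the probabilistic and average linear and Kolmogorov widths. The order known for large $\rho$ holds precisely for $\rho>d/2+d\kappa$. A logarithmic factor appears at this threshold, and the exponent changes below it. For $q\ge2$ and $\rho\ge d/2+d\kappa$ we also find the exact asymptotic constants of the linear widths.
\end{abstract}

\maketitle

\section{Introduction}

For a subset $K$ of a separable Banach space $E$, the linear and Kolmogorov $n$-widths are
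$$\lambda_n(K,E)=\inf_T\sup_{f\in K}\|f-Tf\|,\qquad d_n(K,E)=\inf_F\sup_{f\in K}\dist(f,F).$$
Here $T$ is a bounded linear operator on $E$ of rank at most $n$, and $F$ is a subspace of dimension at most $n$. Given a Borel probability measure $\gamma$ on $E$, one obtains the probabilistic widths by discarding a set of measure at most $\delta$:
$$\lambda_{n,\delta}(\gamma,E)=\inf_{\gamma(G)\le\delta}\lambda_n(E\setminus G,E),\qquad d_{n,\delta}(\gamma,E)=\inf_{\gamma(G)\le\delta}d_n(E\setminus G,E).$$
The $p$-average widths, $0<p<\infty$, are
$$\lambda_n^{(a)}(\gamma,E)_p=\inf_T\Big(\int\|f-Tf\|^p\,d\gamma\Big)^{1/p},\quad d_n^{(a)}(\gamma,E)_p=\inf_F\Big(\int\dist(f,F)^p\,d\gamma\Big)^{1/p}.$$
These numbers do not change when $f$ is restricted to a subspace $W\subset E$ of full measure, so we omit $W$ from the usual notation.

Let $\BB$ be the closed unit ball of $\R^d$, $d\ge2$. For $\mu\ge0$ put $d\mm=(1-\|x\|_2^2)^{\mu-1/2}dx$ and $L_{q,\mu}=L_q(\BB,\mm)$, with norm $\|\cdot\|_{q,\mu}$. By $L_{\infty,\mu}$ we mean $C(\BB)$. Let $\mathcal V_l$ be the space of orthogonal polynomials of degree $l$ in $L_{2,\mu}$. We denote by $\{\phi_{lk}\}_k$ an orthonormal basis of $\mathcal V_l$, by $\Proj_l$ the orthogonal projector onto it, and by $P_l(x,y)$ the kernel of $\Proj_l$. The operator
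$$D_\mu=\triangle-(x\cdot\nabla)^2-(2\mu+d-1)\,x\cdot\nabla$$
acts on $\mathcal V_l$ as multiplication by $-\lambda_l$, where $\lambda_l=l(l+2\mu+d-1)$. The Sobolev space $W_{2,\mu}^\rho$ consists of the functions of mean zero for which
$$\|f\|_{W_{2,\mu}^\rho}^2=\sum_{l\ge1}\lambda_l^\rho\|\Proj_lf\|_{2,\mu}^2<\infty .$$
For $\rho>0$ let $\nu$ be the distribution of the series
\begin{equation}\label{X}
X=\sum_{l\ge1}\lambda_l^{-\rho/2}\sum_kg_{lk}\phi_{lk},
\end{equation}
where the $g_{lk}$ are independent standard normal variables. Its Cameron--Martin space is $H=W_{2,\mu}^\rho$, with unit ball $BH$. We say that $\nu$ is concentrated on $L_{q,\mu}$ if \eqref{X} is almost surely the Fourier series of an element of $L_{q,\mu}$. If $\rho=r+s/2$ with $r>0$ and $s>d$, then $\nu$ is the centered Gaussian measure on $W_{2,\mu}^r$ whose correlation operator has the eigenvalue $\lambda_l^{-s/2}$ on $\mathcal V_l$. This is how it is introduced in \cite{WZ,W2}.

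Probabilistic widths of univariate Sobolev and Wiener spaces were found by Maiorov \cite{M1,M2}, Maiorov and Wasilkowski \cite{MW}, and Fang and Ye \cite{FY}. Compact two-point homogeneous spaces are treated in \cite{W1}, and diagonal Gaussian measures on $\ell_q$ in the recent paper of Ling and Wang \cite{LW}. On the ball, the worst case widths were studied by Wang and Huang \cite{WH}. Wang and Zhai \cite{WZ} studied the average Kolmogorov widths, and the average linear widths for $q<2+1/\mu$. The closest work to ours is that of Wang \cite{W2}. He proved \eqref{lin} below with $\varphi(n)=n^{-\rho/d+1/2}$ under the hypotheses
\begin{equation}\label{old}
\rho=r+\tfrac s2,\quad s>d,\quad r>(d+2\mu)\big(\tfrac12-\tfrac1q\big)_+,\quad \rho>\tfrac d2+2\mu d\big(\tfrac12-\tfrac1q\big)_+ .
\end{equation}

We determine the orders of the widths whenever the widths are defined. Set
$$\kappa=\Big(\mu-\frac{2\mu+1}q\Big)_+,$$
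and for $\rho>d/2+\kappa$ set
\begin{equation}\label{phi}
\varphi(n)=\begin{cases}
n^{-\rho/d+1/2},&\rho>d/2+d\kappa,\\
n^{-\rho/d+1/2}(\ln(en))^{\mu(1-2/q)},&\rho=d/2+d\kappa,\\
n^{-(\rho-d/2-\kappa)/(d-1)},&\rho<d/2+d\kappa.
\end{cases}
\end{equation}
The last two cases occur only if $\mu>0$ and $q>2+1/\mu$. We write $A\ll B$ if $A\le CB$ with $C$ depending only on $d,\mu,\rho,q,p$. We write $A\asymp B$ if $A\ll B\ll A$, and $A\sim B$ if $A/B\to1$.

\begin{thm}\label{T1}
Let $1\le q\le\infty$. The measure $\nu$ is concentrated on $L_{q,\mu}$ if and only if $\rho>d/2+\kappa$. For every such $\rho$, all $n\in\mathbb N$ and all $\delta\in(0,1/2]$,
\begin{equation}\label{lin}
\lambda_{n,\delta}(\nu,L_{q,\mu})\asymp\begin{cases}
\varphi(n)\big(1+n^{-\min\{1/2,1/q\}}\sqrt{\ln(1/\delta)}\big),&1\le q<\infty,\\
\varphi(n)\sqrt{\ln(n/\delta)},&q=\infty,
\end{cases}
\end{equation}
and
\begin{equation}\label{kol}
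d_{n,\delta}(\nu,L_{q,\mu})\asymp\varphi(n)\big(1+n^{-1/2}\sqrt{\ln(1/\delta)}\big),\qquad1\le q\le\infty .
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Let $1\le q\le\infty$, $0<p<\infty$ and $\rho>d/2+\kappa$. Then
$$d_n^{(a)}(\nu,L_{q,\mu})_p\asymp\varphi(n),\qquad
\lambda_n^{(a)}(\nu,L_{q,\mu})_p\asymp\begin{cases}\varphi(n),&1\le q<\infty,\\ \varphi(n)\sqrt{\ln(en)},&q=\infty.\end{cases}$$
\end{thm}

For $q\ge2$, in the first two cases of \eqref{phi}, we can replace orders by asymptotic equalities. Let $|\Sp^d|$ be the area of the unit sphere of $\R^{d+1}$, and put
\begin{equation}\label{par}
\beta=\frac\rho d-\frac12,\qquad\tau=\frac{\mu(1-2/q)}{\beta+1/q},\qquad c_d=\frac2{d!\,|\Sp^d|}.
\end{equation}
The three cases of \eqref{phi} correspond to $\tau<1$, $\tau=1$ and $\tau>1$. Define
$$I_n=\frac{\pi^{d/2}\,\Gamma(\frac{1-\tau}2)}{\Gamma(\frac{d+1-\tau}2)}\quad(\tau<1),\qquad I_n=\frac{|\Sp^{d-1}|}{d-1}\ln n\quad(\tau=1),$$
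$$\Phi(n)=(2\beta)^{-1/2}\,c_d^{\,\rho/d}\,I_n^{\,\beta+1/q}\,n^{-\beta}.$$

\begin{thm}\label{T3}
Let $2\le q\le\infty$, $0<p<\infty$, $\rho>d/2$ and $\rho\ge d/2+d\kappa$, and let $n\to\infty$.

{\rm(i)} Let $q<\infty$, and let $C(q)=(\EE|g|^q)^{1/q}$ for a standard normal $g$. If $\delta=\delta_n\in(0,1/2]$ and $\ln(1/\delta)=o(n^{2/q})$, then
$$\lambda_{n,\delta}(\nu,L_{q,\mu})\sim\lambda_n^{(a)}(\nu,L_{q,\mu})_p\sim C(q)\,\Phi(n).$$

{\rm(ii)} Let $q=\infty$. Then, uniformly in $\delta\in(0,1/2]$,
$$\lambda_{n,\delta}(\nu,L_{\infty,\mu})\sim\Phi(n)\sqrt{2\ln(n/\delta)},\qquad\lambda_n^{(a)}(\nu,L_{\infty,\mu})_p\sim\Phi(n)\sqrt{2\ln n}.$$
\end{thm}

Like \cite{M1,M2,W2}, we prove Theorem \ref{T1} by discretization and Gaussian comparison. In \cite{W2} the blocks consist of one dyadic range of degrees. We use the needlets of Petrushev and Xu \cite{PX} and group them by the size of their contribution, so that a block contains needlets of many degrees at different distances from the boundary. The lower bounds come from bump functions arranged in the same way. A similar competition between a weight and the smoothness is well known in the worst case setting; see \cite{Vas}. Theorem \ref{T3} rests on a local Weyl law that is uniform near the boundary. Its upper bound uses concentration operators in the manner of Landau \cite{La}, and its lower bound is a weighted trace argument in the spirit of Ismagilov \cite{Is}.

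\begin{rem}
The formula of \cite{W2} holds if and only if $\rho>d/2+d\kappa$. For $2<q<\infty$ this range is strictly larger than \eqref{old}. The new regimes occur even when $\nu$ lives on a space $W^r_{2,\mu}\subset L_{q,\mu}$. For example, if $d=3$, $\mu=2$, $q=\infty$ and $r=s=4$, then $\varphi(n)=n^{-5/4}$, whereas $n^{-\rho/d+1/2}=n^{-3/2}$.
\end{rem}

\begin{rem}
Theorems \ref{T1} and \ref{T2} leave no case of the order problem open. We do not determine the exact constants for $q<2$, for $\rho<d/2+d\kappa$, or for the Kolmogorov widths.
\end{rem}

Section 2 collects Gaussian and finite-dimensional estimates. The discretization theorems are proved in Section 3, Theorems \ref{T1} and \ref{T2} in Section 4, and Theorem \ref{T3} in Section 5.

\section{Gaussian seminorms and probabilistic widths in $\R^m$}

For a random variable $Z\ge0$ put $[Z]_\delta=\min\{u\ge0:\PP(Z>u)\le\delta\}$. If $Y$ has distribution $\gamma$, then
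$$\lambda_{n,\delta}(\gamma,E)=\inf_T\,[\|Y-TY\|]_\delta,\qquad d_{n,\delta}(\gamma,E)=\inf_F\,[\dist(Y,F)]_\delta .$$
The following facts are standard.

\begin{lem}\label{gauss}
Let $Y$ be a centered Gaussian vector in $E$, let $\Psi$ be a continuous seminorm, and put $Z=\Psi(Y)$. Let $\sigma$ be the supremum of $\Psi$ on the unit ball of the Cameron--Martin space of $Y$. For $\delta\in(0,1/2]$ and $0<p<\infty$,
\begin{gather}
0\le[Z]_\delta-[Z]_{1/2}\le\sigma\sqrt{2\ln(1/\delta)},\qquad\big|(\EE Z^p)^{1/p}-[Z]_{1/2}\big|\ll\sigma,\label{g1}\\
[Z]_\delta\asymp\EE Z+\sigma\sqrt{\ln(1/\delta)},\qquad(\EE Z^p)^{1/p}\asymp[Z]_{1/2}.\label{g2}
\end{gather}
If $Y'$ is centered Gaussian and $\EE\ell(Y')^2\le\EE\ell(Y)^2$ for all $\ell\in E^*$, then $\PP(\Psi(Y')>u)\le\PP(Z>u)$ for all $u$.
\end{lem}

\begin{proof}
The concentration inequality $\PP(\pm(Z-[Z]_{1/2})>u)\le\frac12e^{-u^2/(2\sigma^2)}$ (see \cite[Chapters 1 and 3]{LT}) gives \eqref{g1}; for $p<1$ use also $x^p\ge\min\{x,1\}$. By the Hahn--Banach theorem there is $\ell\in E^*$ with $|\ell|\le\Psi$ and $\EE\ell(Y)^2\ge\sigma^2/4$. Hence $[Z]_\delta\gg\sigma\sqrt{\ln(1/\delta)}$. In particular $\sigma\ll[Z]_{1/2}$, and \eqref{g2} follows. The last statement is Anderson's comparison theorem \cite[Theorem 3.3.6]{Bo}.
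\end{proof}

Let $\gamma_m$ be the standard Gaussian measure on $\R^m$. We write $\dist_q$ for the distance in $\ell_q^m$.

\begin{lem}\label{finite}
Let $m\ge2n$ and $\delta\in(0,1/2]$. Then
\begin{align}
\lambda_{n,\delta}(\gamma_m,\ell_q^m)&\gg m^{1/q}+\sqrt{\ln(1/\delta)},&&2\le q<\infty,\label{f1}\\
\lambda_{n,\delta}(\gamma_m,\ell_\infty^m)&\gg\sqrt{\ln(m/\delta)},\label{f2}\\
d_{n,\delta}(\gamma_m,\ell_q^m)&\gg m^{1/q}\big(1+m^{-1/2}\sqrt{\ln(1/\delta)}\big),&&1\le q\le\infty.\label{f3}
\end{align}
\end{lem}

\begin{proof}
The first two bounds are due to Maiorov \cite{M2} and to Maiorov and Wasilkowski \cite{MW}; see also \cite[Lemma 2.1]{W2}. Bounds of the type \eqref{f3} go back to \cite{M1}, and we include a proof. Since $\|x\|_q\ge m^{1/q-1}\|x\|_1$, we may take $q=1$. Let $\dim F\le n$ and $k=\dim F^\perp\ge m/2$. Then
$$\Psi(x)=\dist_1(x,F)=\max\{\langle x,y\rangle:y\in F^\perp\cap[-1,1]^m\}.$$
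This section of the cube has $k$-dimensional volume at least $2^k$ by Vaaler's theorem \cite{Va}. So Urysohn's inequality \cite[Chapter 1]{Pi} gives $\int\Psi\,d\gamma_m\gg k\gg m$. Since $\Psi(x)\le\sigma\|x\|_2$, it follows that $\sigma\gg\sqrt m$. Now apply \eqref{g2}.
\end{proof}

\begin{lem}\label{kashin}
For $m\in\mathbb N$ and real $b\ge2$ there is a subspace $F\subset\R^m$ with $\dim F\le m/b$ such that
\begin{equation}\label{kgg}
\dist_\infty(z,F)\ll(b\ln b/m)^{1/2}\|z\|_2,\qquad z\in\R^m .
\end{equation}
If the coordinates of a random vector $Z$ are centered Gaussian with variance at most $1$, then $\EE\dist_\infty(Z,F)\ll\sqrt{\ln b}$.
\end{lem}

\begin{proof}
For $b>m$ take $F=\{0\}$. For $b\le m$, \eqref{kgg} is the theorem of Kashin \cite{Ka} and Garnaev and Gluskin \cite{GG}. Let $Z'$ be obtained from $Z$ by keeping only the coordinates larger than $2\sqrt{\ln b}$ in modulus. Then $\EE\|Z'\|_2^2\ll m/b$ and $\|Z-Z'\|_\infty\le2\sqrt{\ln b}$. Apply \eqref{kgg} to $Z'$.
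\end{proof}

\section{Discretization of the probabilistic widths}

Put $t(x)=\sqrt{1-\|x\|_2^2}$, and lift $x\in\BB$ to the point $x'=(x,t(x))$ of the upper half of $\Sp^d$. Let $\dd(x,y)$ be the geodesic distance between $x'$ and $y'$, and let $d\vv=t^{-1}dx$ be the surface measure. Then $d\mm=t^{2\mu}d\vv$ and $|t(x)-t(y)|\le\dd(x,y)$. Moreover,
\begin{gather}
\int_{\BB}F(t(x))\,d\vv=|\Sp^{d-1}|\int_0^1F(t)(1-t^2)^{(d-2)/2}dt,\label{vol}\\
2^{-j}+t(x)\le(2^{-j}+t(y))(1+2^j\dd(x,y)).\label{temp}
\end{gather}
Write $\omega_j(x)=2^{-jd}(2^{-j}+t(x))^{2\mu}$. Fix a smooth $\eta\ge0$ supported in $[1/2,2]$ with $\eta(u)^2+\eta(2u)^2=1$ on $[1/2,1]$. Put $\eta_j(l)=\eta(2^{1-j}l)$, so that $\sum_{j\ge1}\eta_j(l)^2=1$ for $l\ge1$.

\begin{lem}[\cite{PX}; see also \cite{KPX}]\label{PX}
{\rm(i)} Let $F\in C^\infty[0,\infty)$ either have compact support in $(0,\infty)$, or be supported in $[0,2]$ and equal to $1$ on $[0,1]$. For $N\ge1$ and every $M$,
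\begin{equation}\label{loc}
\Big|\sum_lF(l/N)P_l(x,y)\Big|\le\frac{C_MN^d\,(1+N\dd(x,y))^{-M}}{(N^{-1}+t(x))^\mu(N^{-1}+t(y))^\mu}.
\end{equation}
The constant depends on $F$ only through its support and bounds on its derivatives. The operators with these kernels are bounded on $C(\BB)$ uniformly in $N$.

{\rm(ii)} There are $c2^{-j}$-separated and $C2^{-j}$-dense sets $\cX_j\subset(\BB,\dd)$, $j\ge1$, and numbers $\omega_\xi\asymp\omega_j(\xi)$, $\xi\in\cX_j$, such that the polynomials $\psi_\xi=\omega_\xi^{1/2}\sum_l\eta_j(l)P_l(\cdot,\xi)$ satisfy
\begin{equation}\label{frame}
\sum_{\xi\in\cX_j}\psi_\xi(x)\psi_\xi(y)=\sum_l\eta_j(l)^2P_l(x,y).
\end{equation}
\end{lem}

In \cite[Theorems 3.2 and 4.2]{PX} the support in the first case of (i) is $[1/2,2]$; a dyadic partition of unity gives the above form. Identity \eqref{frame} follows from the positive cubature formula of \cite[Corollary 5.10]{PX}.

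We regard the sets $\cX_j$ as disjoint, and $j$ denotes the level of $\xi$. Put
$$e_\xi=2^{-j\rho}\psi_\xi,\qquad z_\xi(f)=2^{j\rho}\langle f,\psi_\xi\rangle .$$
By \eqref{frame}, every $f\in L_{2,\mu}$ of mean zero equals $\sum_\xi z_\xi(f)e_\xi$, with unconditional convergence in $L_{2,\mu}$. Also
\begin{equation}\label{bessel}
\sum_\xi z_\xi(f)^2\ll\|f\|_H^2,\qquad\text{and hence}\qquad\EE z_\xi(X)^2\ll1 .
\end{equation}

Up to and including Theorem \ref{upper}, we assume that $2\le q\le\infty$ and $\rho>d/2+\kappa$. Put $\theta=1/2-1/q$ and $\alpha=\rho-d\theta$, so that $\tau=2\mu d\theta/\alpha$. Since $d/2+\kappa\ge(d+2\mu)\theta+(d-1)/q$, we have $\alpha>0$ and $0\le\tau<d$. Define
$$h_j(x)=2^j(2^{-j}+t(x))^{\tau/d},\qquad h_\xi=h_j(\xi).$$
Then $h_j\ge1$ and $2^{-j\rho}\omega_j^{-\theta}=h_j^{-\alpha}$. By \eqref{temp} and \eqref{loc},
\begin{gather}
2^{1-\tau/d}\le\frac{h_{j+1}(x)}{h_j(x)}\le2,\qquad\frac{h_j(x)}{h_j(y)}\le1+2^j\dd(x,y),\label{h}\\
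|e_\xi(x)|\le C_M\,h_\xi^{-\alpha}\,\omega_j(\xi)^{-1/q}(1+2^j\dd(x,\xi))^{-M}.\label{e}
\end{gather}
We group the needlets according to $h_\xi$:
$$\Lambda(L)=\{\xi:h_\xi<L\},\qquad\Gamma_k=\Lambda(2^{k+1})\setminus\Lambda(2^k),\quad k\ge0 .$$
Finally, for $L\ge1$ put
$$\cN(L)=\begin{cases}L^d,&\tau<1,\\ L^d\ln(eL),&\tau=1,\\ L^{d(d-1)/(d-\tau)},&\tau>1.\end{cases}$$

\begin{lem}\label{count}
We have $\#\Lambda(L)\ll\cN(L)$ and $\varphi(\cN(L))\asymp L^{-\alpha}\cN(L)^{1/q}$. There is $\ve_0>0$ such that
\begin{equation}\label{decay}
(KL)^{-\alpha}\cN(KL)^{1/q}\ll K^{-\ve_0}L^{-\alpha}\cN(L)^{1/q},\qquad K,L\ge1 .
\end{equation}
\end{lem}

\begin{proof}
By separation and \eqref{vol},
\begin{equation}\label{layer}
\#\{\xi\in\cX_j:2^{-j}+t(\xi)\le y\}\ll2^{jd}y,\qquad y>0 .
\end{equation}
The set $\Lambda(L)$ meets $\cX_j$ only if $2^j\le L^{d/(d-\tau)}$. The levels with $2^j\le L$ contribute $O(L^d)$ points. Each further level contributes $O(2^{jd}(L/2^j)^{d/\tau})$ points by \eqref{layer}. Summation gives the first claim. The other two follow from the identities $\alpha-d/q=\rho-d/2>0$ and, when $\tau\ge1$,
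$$\frac{\alpha(d-\tau)}{d(d-1)}-\frac1q=\frac{\rho-d/2-\kappa}{d-1}>0 .$$
For $\tau=1$ we also use $\alpha/d=\mu(1-2/q)$.
\end{proof}

A block $\Gamma_k$ may involve many levels. The next lemma shows that this causes no loss.

\begin{lem}\label{synth}
For all $k\ge0$ and $c\in\R^{\Gamma_k}$,
$$\Big\|\sum_{\xi\in\Gamma_k}c_\xi e_\xi\Big\|_{q,\mu}\ll2^{-k\alpha}\|c\|_q .$$
\end{lem}

\begin{proof}
Let $u_\xi(x)=(1+2^j\dd(x,\xi))^{-d-2\mu-2}$. By \eqref{temp}, $\int u_\xi\,d\mm\ll\omega_j(\xi)$. If $\xi\in\Gamma_k\cap\cX_j$, then \eqref{h} gives
$$\max\{h_j(x)/2^k,\,2^k/h_j(x)\}\le2(1+2^j\dd(x,\xi)).$$
By separation, $\sum_{\xi\in\cX_j}(1+2^j\dd(x,\xi))^{-d-1}\ll1$. Therefore
$$\sum_{\xi\in\Gamma_k}u_\xi(x)\ll\sum_j\min\{h_j(x)/2^k,\,2^k/h_j(x)\}\ll1,$$
because $h_j(x)$ grows at least geometrically in $j$. Together with \eqref{e} this settles the case $q=\infty$. For $q<\infty$, H\"older's inequality gives
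$$\Big|\sum_{\xi\in\Gamma_k}c_\xi e_\xi(x)\Big|^q\ll2^{-k\alpha q}\sum_{\xi\in\Gamma_k}|c_\xi|^q\omega_j(\xi)^{-1}u_\xi(x),$$
and we integrate.
\end{proof}

\begin{thm}\label{upper}
Let $2\le q\le\infty$ and $\rho>d/2+\kappa$. Then $\nu$ is concentrated on $L_{q,\mu}$. For $L\ge1$, the operator $T_Lf=\sum_{\xi\in\Lambda(L)}z_\xi(f)e_\xi$ has rank $\ll\cN(L)$, and
\begin{align}
\sup_{f\in BH}\|f-T_Lf\|_{q,\mu}&\ll L^{-\alpha},\label{u1}\\
\EE\|X-T_LX\|_{q,\mu}&\ll\begin{cases}L^{-\alpha}\cN(L)^{1/q},&q<\infty,\\ L^{-\alpha}\sqrt{\ln(eL)},&q=\infty.\end{cases}\label{u2}
\end{align}
There is also a subspace $F\subset L_{q,\mu}$ of dimension $\ll\cN(L)$ with
\begin{equation}\label{u3}
\EE\dist(X,F)\ll L^{-\alpha}\cN(L)^{1/q},\qquad\sup_{f\in BH}\dist(f,F)\ll L^{-\alpha}\cN(L)^{1/q-1/2}.
\end{equation}
\end{thm}

\begin{proof}
Let $z^{(k)}(f)=(z_\xi(f))_{\xi\in\Gamma_k}$. Choose nondecreasing integers $m_k\asymp\cN(2^k)$ with $m_k\ge\#\Gamma_k$. By \eqref{bessel}, $\|z^{(k)}(f)\|_q\ll1$ on $BH$. Also $\EE\|z^{(k)}(X)\|_q$ is $O(m_k^{1/q})$ for $q<\infty$ and $O(\sqrt{k+1})$ for $q=\infty$.

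Since $\rho>d/2$, we have $X\in L_{2,\mu}$ almost surely. By Lemma \ref{synth} and \eqref{decay}, its expansion $\sum_k\sum_{\xi\in\Gamma_k}z_\xi(X)e_\xi$ converges almost surely in $L_{q,\mu}$. This proves the first claim. Let $2^{k_0}\le L<2^{k_0+1}$. Then
$$\|f-T_Lf\|_{q,\mu}\ll\sum_{k\ge k_0}2^{-k\alpha}\|z^{(k)}(f)\|_q,$$
which gives \eqref{u1} and \eqref{u2}.

For $k\ge k_0$, apply Lemma \ref{kashin} with $m=m_k$ and $b=2^{1+\ve_0(k-k_0)}m_k/m_{k_0}$. Project the resulting subspace onto $\R^{\Gamma_k}$, viewed as a coordinate subspace of $\R^{m_k}$, and call the image $F_k$. Then $\sum_k\dim F_k\ll m_{k_0}$, and
\begin{align*}
\EE\dist_\infty(z^{(k)}(X),F_k)&\ll\sqrt{k-k_0+1},\\
\sup_{f\in BH}\dist_\infty(z^{(k)}(f),F_k)&\ll2^{\ve_0(k-k_0)/2}\sqrt{k-k_0+1}\;m_{k_0}^{-1/2}.
\end{align*}
Let $F$ be spanned by the $e_\xi$ with $\xi\in\Lambda(2^{k_0})$ and the sums $\sum_{\xi\in\Gamma_k}c_\xi e_\xi$ with $c\in F_k$, $k\ge k_0$. By Lemma \ref{synth},
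$$\dist(f,F)\ll\sum_{k\ge k_0}2^{-k\alpha}m_k^{1/q}\dist_\infty(z^{(k)}(f),F_k).$$
Now \eqref{u3} follows from \eqref{decay}.
\end{proof}

We turn to the lower estimates, where $q$ and $\rho$ are unrestricted.

\begin{thm}\label{lower}
Let $1\le q\le\infty$ and $\rho>0$, and suppose that $\nu$ is concentrated on $L_{q,\mu}$. Let $\mathcal I$ be a finite set of nonnegative integers, let $N_i\ge2^{i+4}$ for $i\in\mathcal I$, and put
$$B=\max_{i\in\mathcal I}N_i^\rho\big(N_i^{-d}2^{-2\mu i}\big)^{1/2-1/q}.$$
There is $c=c(d)>0$ such that for all $m\le c\sum_{i\in\mathcal I}N_i^d2^{-i}$ and $\delta\in(0,1/2]$,
$$\lambda_{n,\delta}(\nu,L_{q,\mu})\gg B^{-1}\lambda_{n,\delta}(\gamma_m,\ell_q^m),\qquad d_{n,\delta}(\nu,L_{q,\mu})\gg B^{-1}d_{n,\delta}(\gamma_m,\ell_q^m).$$
\end{thm}

\begin{proof}
By \eqref{vol}, the shell $2^{-i-2}<t<2^{-i-1}$ contains at least $cN_i^d2^{-i}$ disjoint caps $\{x:\|x'-y'\|_2<1/N_i\}$. Select $m$ caps from the shells with $i\in\mathcal I$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,3/4]$ and supported in $[0,1)$. With a cap of radius $1/N$ and center $y$ in the $i$th shell we associate the function
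$$b(x)=\chi(N\|x'-y'\|_2)-c_b\,\chi(2N\|x'-y'\|_2),$$
where $c_b\asymp1$ is chosen so that $\int b\,d\mm=0$. Put $N_b=N$ and $\omega_b=N^{-d}2^{-2\mu i}$. Then $\|b\|_{q,\mu}\asymp\omega_b^{1/q}$.

On the hemisphere, $D_\mu=\triangle_{\Sp^d}+2\mu t^{-1}\nabla t\cdot\nabla$, and $t\ge1/N_b$ on the cap. So for each integer $k\ge0$ the function $D_\mu^kb$ is supported in the cap and is $O(N_b^{2k})$. Since the caps are disjoint, the inequality
$$\Big\|\sum_ba_bb\Big\|_{W_{2,\mu}^s}^2\le C_s\sum_bN_b^{2s}\omega_ba_b^2$$
holds for $s=0,2,4,\dots$. By interpolation of weighted $\ell_2$ spaces \cite[Theorem 5.4.1]{BL} it holds for $s=\rho$. Hence the map $Ja=\sum_ba_bb/\|b\|_{q,\mu}$ satisfies
\begin{equation}\label{J}
\|Ja\|_H\le CB\|a\|_2 .
\end{equation}
Using for each $b$ a norming functional supported in its cap, we obtain an operator $P:L_{q,\mu}\to\ell_q^m$ of norm $1$ with $PJ=\mathrm{Id}$.

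Let $g$ have distribution $\gamma_m$, and put $Y=(CB)^{-1}Jg$. By \eqref{J}, every $\ell\in L_{q,\mu}^*$ satisfies $\EE\ell(Y)^2\le\sup_{f\in BH}\ell(f)^2=\EE\ell(X)^2$. By Lemma \ref{gauss}, replacing $X$ by $Y$ does not increase the widths. It remains to note that
$$\|Jg-TJg\|_{q,\mu}\ge\|g-PTJg\|_q,\qquad\dist(Jg,F)\ge\dist_q(g,PF).\qedhere$$
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\noindent{\it Proof of Theorem \ref{T1}.}
If $\rho>d/2+\kappa$, then $\nu$ is concentrated on $L_{q,\mu}$ by Theorem \ref{upper}; for $q<2$ use $L_{2,\mu}\subset L_{q,\mu}$.

Conversely, let $\nu$ be concentrated on $L_{q,\mu}$. Then $d_{n,1/2}(\nu,L_{q,\mu})\to0$, because some compact set has measure greater than $1/2$. We apply Theorem \ref{lower} and \eqref{f3} with $m=2n$ and a single shell. The choice $\mathcal I=\{0\}$, $N_0\asymp n^{1/d}$ gives
\begin{equation}\label{bulk}
d_{n,\delta}(\nu,L_{q,\mu})\gg n^{-\rho/d+1/2}\big(1+n^{-1/2}\sqrt{\ln(1/\delta)}\big).
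\end{equation}
The choice $\mathcal I=\{i\}$, $N_i=2^{i+4}\asymp n^{1/(d-1)}$ gives
$$d_{n,1/2}(\nu,L_{q,\mu})\gg n^{-(\rho-d/2-\mu+(2\mu+1)/q)/(d-1)}.$$
Both exponents must be negative, so $\rho>d/2+\kappa$.

Now let $\rho>d/2+\kappa$ and $q\ge2$. For the upper estimates, choose $L$ with $\cN(L)\asymp n$ so that the rank and the dimension in Theorem \ref{upper} are at most $n$. (For bounded $n$ use $T_1=0$.) By Lemma \ref{count},
\begin{equation}\label{Ln}
L^{-\alpha}\asymp\varphi(n)\,n^{-1/q}.
\end{equation}
Inserting \eqref{u1}--\eqref{u3} into \eqref{g2}, we obtain the upper bounds in \eqref{lin} and \eqref{kol}.

For the lower estimates, take $L\ge16$ and
$$N_i=L2^{i\tau/d},\qquad\mathcal I=\{i\ge0:2^{i(1-\tau/d)}\le L/16\}.$$
Then $N_i\ge2^{i+4}$ and $B=L^\alpha$. Moreover,
$$\sum_{i\in\mathcal I}N_i^d2^{-i}=L^d\sum_{i\in\mathcal I}2^{i(\tau-1)}\asymp\cN(L).$$
So we can choose $L$ with $\cN(L)\asymp n$ for which $m=2n$ is allowed in Theorem \ref{lower}. The lower bounds then follow from Lemma \ref{finite} and \eqref{Ln}.

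Finally, let $q<2$. The upper bounds follow from the case $q=2$, since $\|f\|_{q,\mu}\ll\|f\|_{2,\mu}$ and $T_L$ is bounded on $L_{q,\mu}$. The lower bounds follow from \eqref{bulk} and $\lambda_{n,\delta}\ge d_{n,\delta}$. \hfill$\Box$

\medskip

\noindent{\it Proof of Theorem \ref{T2}.}
By the second relation in \eqref{g2}, each $p$-average width has the order of the corresponding probabilistic width with $\delta=1/2$. \hfill$\Box$

\section{Proof of Theorem \ref{T3}}

We need the asymptotics of $\mathcal K_N(x)=\sum_{l\le N}P_l(x,x)$. For fixed interior $x$ this subject goes back to Xu \cite{Xu2}. Here $x$ must be allowed to approach the boundary.

\begin{lem}\label{weyl}
Let $\rho>d/2$ and $F\in C_c(0,\infty)$. As $Nt(x)\to\infty$, uniformly in $x$,
\begin{align}
\mathcal K_N(x)&=(1+o(1))\,c_dN^dt(x)^{-2\mu},\label{w1}\\
\sum_lF(l/N)P_l(x,x)&=\Big(\int_0^\infty F(u)\,d(u^d)+o(1)\Big)c_dN^dt(x)^{-2\mu},\label{w2}\\
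\sum_{l>N}l^{-2\rho}P_l(x,x)&=(1+o(1))\,\frac{c_d}{2\beta}N^{d-2\rho}t(x)^{-2\mu}.\label{w3}
\end{align}
\end{lem}

\begin{proof}
Let $\mu>0$, $\lambda=\mu+(d-1)/2$ and $t=t(x)$. Xu's formula \cite{Xu1} states that
$$P_l(x,x)=b\int_{-1}^1\frac{l+\lambda}\lambda C_l^\lambda\big(1-(1-u)t^2\big)(1-u^2)^{\mu-1}du,\qquad b=\frac{\Gamma(\lambda+1)}{\pi^{(d+1)/2}\Gamma(\mu)},$$
where $C_l^\lambda$ is the Gegenbauer polynomial. By the generating function of these polynomials, for $0<r<1$,
$$\sum_lr^lP_l(x,x)=b(1-r^2)\int_{-1}^1\frac{(1-u^2)^{\mu-1}\,du}{\big((1-r)^2+2r(1-u)t^2\big)^{\lambda+1}}.$$
Let $(1-r)/t\to0$. The part $u\le0$ contributes $O((1-r)t^{-2\lambda-2})$, which is $o((1-r)^{-d}t^{-2\mu})$. In the part $u\ge0$ we substitute $2r(1-u)t^2=(1-r)^2s$. Dominated convergence gives
$$(1-r)^dt^{2\mu}\sum_lr^lP_l(x,x)\to b\int_0^\infty\frac{s^{\mu-1}\,ds}{(1+s)^{\lambda+1}}=\frac{\Gamma(\frac{d+1}2)}{\pi^{(d+1)/2}}=d!\,c_d .$$
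For $\mu=0$ the limiting form of Xu's formula (see \cite[(4.2)]{PX}) gives
$$\sum_lr^lP_l(x,x)=\frac{1-r^2}{|\Sp^d|}\Big((1-r)^{-d-1}+\big((1-r)^2+4rt^2\big)^{-(d+1)/2}\Big),$$
and the limit is the same.

Take any sequence of pairs $(N,x)$ with $Nt\to\infty$. Consider the measure with masses $N^{-d}t^{2\mu}P_l(x,x)$ at the points $l/N$. Putting $r=e^{-y/N}$, we see that its Laplace transform tends to $d!\,c_dy^{-d}$ for each $y>0$. This is the transform of $c_d\,d(u^d)$. The continuity theorem \cite[XIII.1, Theorem 2a]{Fe} yields \eqref{w1} and \eqref{w2}. Summation by parts gives \eqref{w3} from \eqref{w1}.
\end{proof}

From now on the hypotheses of Theorem \ref{T3} are in force, so $\tau\le1$. Let $L_2^0$ be the subspace of $L_{2,\mu}$ of functions of mean zero. Put
$$A=\sum_{l\ge1}\lambda_l^{-\rho/2}\Proj_l,\qquad k_x=\sum_{l\ge1}\lambda_l^{-\rho/2}P_l(x,\cdot),\qquad G(v)=\sum_{l,k}g_{lk}\langle v,\phi_{lk}\rangle .$$
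The operator $A$ is Hilbert--Schmidt. We have $k_x\in L_2^0$ for interior $x$, and for all $x$ if $q=\infty$. For a finite-dimensional $V\subset L_2^0$ with orthonormal basis $\{v_i\}$ and orthogonal projector $Q_V$, put
$$R_V=X-\sum_iG(v_i)Av_i,\qquad\sigma_V(x)=\|k_x-Q_Vk_x\|_{2,\mu}.$$
Then $R_V(x)=G(k_x-Q_Vk_x)$ has variance $\sigma_V(x)^2$.

These residuals suffice to compute the linear widths. Indeed, let $T$ have rank at most $n$. Its coordinate functionals evaluated at $X$ have the form $G(v)$, where the vectors $v$ span a space $V_0$ of dimension at most $n$. For every finite-dimensional $V\supset V_0$, the vector $X-TX$ is the sum of $R_V$ and an independent centered Gaussian vector. By Lemma \ref{gauss},
\begin{equation}\label{dom}
\PP(\|X-TX\|_{q,\mu}>u)\ge\PP(\|R_V\|_{q,\mu}>u),\qquad u\ge0 .
\end{equation}
Conversely, if $V$ consists of polynomials, then $G(v_i)=\langle X,A^{-1}v_i\rangle$. In this case $R_V=X-TX$ for a bounded operator $T$ of rank $\dim V$.

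Let $v_\xi=2^{j\rho}A\psi_\xi$, so that $z_\xi(X)=G(v_\xi)$ and $\|v_\xi\|_{2,\mu}\ll1$. Define $L$ by $n=c_dL^dI_n$. Then $\cN(L)\asymp n$, $\ln n\sim d\ln L$, and
\begin{equation}\label{Phi}
\Phi(n)=\Big(\frac{c_d}{2\beta}\Big)^{1/2}L^{-d\beta}I_n^{1/q}\asymp L^{-\alpha}n^{1/q}.
\end{equation}
Fix a small $\ve>0$, and let $n$ be large in terms of $\ve$. Below, $C$ and the implied constants do not depend on $\ve$, whereas $C_\ve$ and $c_\ve$ may. Put
$$U=\spn\{v_\xi:\xi\in\Lambda(\ve L)\}.$$
Then $\dim U\le C\ve^dn\le\ve n/2$. If $V\supset U$, then $T_{\ve L}$ vanishes on the Cameron--Martin space $AV^\perp$ of $R_V$. By \eqref{u1}, the parameter $\sigma$ of Lemma \ref{gauss} for $Z=\|R_V\|_{q,\mu}$ satisfies
\begin{equation}\label{weak}
\sigma\le C_\ve\Phi(n)\,n^{-1/q}\qquad(V\supset U).
\end{equation}
For $q=\infty$ this parameter equals $\sup_x\sigma_V(x)$.

\begin{prop}\label{variance}
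{\rm(a)} There is a space $V\supset U$ of polynomials with
$$\dim V\le(1+C\ve)n,\qquad\|\sigma_V\|_{q,\mu}\le(1+C\ve)\Phi(n).$$

{\rm(b)} There is $w\ge0$ with $\|w\|_{1/(2\theta),\mu}=1$ such that every $V$ with $\dim V\le(1+\ve)n$ satisfies
$$\int\sigma_V^2\,w\,d\mm\ge(1-C\ve)\Phi(n)^2 .$$
In particular, by H\"older's inequality, $\|\sigma_V\|_{q,\mu}\ge(1-C\ve)\Phi(n)$.
\end{prop}

\begin{proof}
\emph{Step 1: the shells.} For $K\ge1$ let
$$\sigma^K(x)=\Big\|k_x-\sum_{\xi\in\Lambda(KL)}e_\xi(x)v_\xi\Big\|_{2,\mu}.$$
This is the standard deviation of $(X-T_{KL}X)(x)$. We have $\|\sigma^K\|_{q,\mu}\ll(KL)^{-\alpha}\cN(KL)^{1/q}$, by \eqref{u2} and \eqref{g2} if $q<\infty$ and by \eqref{u1} if $q=\infty$. By \eqref{decay} we can fix $K=K(\ve)$ so that
\begin{equation}\label{K}
\|\sigma^K\|_{q,\mu}\le\ve\Phi(n).
\end{equation}
Put $\ve_1=\ve K^{-d}$, $t_i=(1+\ve)^{-i}$ and $N_i=Lt_i^{-\tau/d}$. Let $i_*$ be the largest $i$ with $N_it_i\ge L^{\ve_1}$, and put $t_*=t_{i_*}\asymp L^{-(1-\ve_1)d/(d-\tau)}$. For $0\le i<i_*$ define
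$$\Omega_i=\{t_{i+1}<t\le t_i\},\qquad\Omega_i^\pm=\{(1\mp\ve^2)t_{i+1}<t\le(1\pm\ve^2)t_i\}.$$
By \eqref{vol}, $\int_{t>t_*}t^{-\tau}d\vv=(1+O(\ve))I_n$, both for $\tau<1$ and for $\tau=1$. The set $\Omega_i^+\setminus\Omega_i^-$ has $\vv$-measure $O(\ve(t_i-t_{i+1}))$. Hence
\begin{equation}\label{sum}
\sum_ic_dN_i^d\,\vv(\Omega_i^\pm)=(1+O(\ve))\,n .
\end{equation}
On $\Omega_i^+$ we have $N_it\ge L^{\ve_1}/2$, so Lemma \ref{weyl} applies there with $N\ge N_i$.

Call a quantity \emph{negligible} if it is $O(L^{-M})$ for every $M$, uniformly in $x$ and $i$, with constants that may depend on $\ve$. We have $N_i\le L^2$ and $i_*\le C_\ve\ln L$. The distance from $\Omega_i^-$ to the complement of $\Omega_i$ is at least $\ve^2t_i/2$, and so is the distance from $\Omega_i$ to the complement of $\Omega_i^+$. Thus the kernels \eqref{loc} with $N=N_i$ are negligible for pairs of points in these sets.

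We also note that
\begin{equation}\label{far}
\text{if }\ \xi\notin\Lambda(\ve L)\ \text{ and }\ y:=2^{-j}+t(\xi)\ge2\max\{t(x),t_*\},
\end{equation}
then
$$1+2^j\dd(x,\xi)\ge2^j(y-t(x))\ge\tfrac12h_\xi\,y^{1-\tau/d}\ge\tfrac12\ve L^{\ve_1}.$$
So, by \eqref{e}, any sum of terms $e_\xi(x)v_\xi$ that satisfy \eqref{far} and $2^j\le L^3$ has negligible norm.

\emph{Step 2: the space $V$.} Let $\Lambda'=\{\xi\in\Lambda(KL):2^{-j}+t(\xi)\le2t_*\}$. By \eqref{layer}, the levels with $2^j\le KLt_*^{-\tau/d}$ contribute $O((KL)^dt_*^{1-\tau})$ points to $\Lambda'$. Each further level contributes $O(2^{jd}(KL/2^j)^{d/\tau})$ points. If $\tau<1$, the total is $O((KL)^dt_*^{1-\tau})=o(n)$. If $\tau=1$, there are $O(\ve_1\ln L+\ln(eK))$ further levels, since $2^j\le(KL)^{d/(d-1)}$, and each contributes $O((KL)^d)$. In both cases $\#\Lambda'\le C\ve n$.

Let $\Pi_i$ be the space of polynomials of mean zero and degree at most $(1+\ve)N_i$. Let $V_i\subset\Pi_i$ be spanned by the eigenvectors of the quadratic form $\int_{\Omega_i^+}f^2d\mm$ on $\Pi_i$ whose eigenvalues are at least $1-\ve$. All eigenvalues lie in $[0,1]$, so
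\begin{equation}\label{landau}
\|f-Q_{V_i}f\|_{2,\mu}^2\le\ve^{-1}\int_{\BB\setminus\Omega_i^+}f^2\,d\mm,\qquad f\in\Pi_i .
\end{equation}
The trace of the form is at most $\int_{\Omega_i^+}\mathcal K_{(1+\ve)N_i}\,d\mm$. Hence $\dim V_i\le(1+C\ve)c_dN_i^d\vv(\Omega_i^+)$ by \eqref{w1}. Put
$$V=U+\spn\{v_\xi:\xi\in\Lambda'\}+\sum_iV_i .$$
By \eqref{sum}, $\dim V\le(1+C\ve)n$.

\emph{Step 3: proof of {\rm(a)}.} First let $t(x)\le t_*$. Every $\xi\in\Lambda(KL)$ either has $v_\xi\in V$ or satisfies \eqref{far}. So $\sigma_V(x)\le\sigma^K(x)$ up to a negligible term.

Now let $x\in\Omega_i$, and let $j_i$ be the largest integer with $2^{j_i}\le\ve N_i/2$. Fix a smooth $\chi_1$ with $0\le\chi_1\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[1+\ve,\infty)$. Split $k_x=k_x'+k_x''+k_x'''$ by inserting in its series the multipliers
$$\sum_{j\le j_i}\eta_j(l)^2,\qquad\chi_1(l/N_i)-\sum_{j\le j_i}\eta_j(l)^2,\qquad1-\chi_1(l/N_i).$$

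By \eqref{frame}, $k_x'=\sum_{j\le j_i}\sum_{\xi\in\cX_j}e_\xi(x)v_\xi$. If a node $\xi$ in this sum is not in $\Lambda(\ve L)$, then
$$(2^{-j}+t(\xi))^{\tau/d}\ge\ve L2^{-j}\ge2t_i^{\tau/d}.$$
This is impossible for $\tau=0$, and it implies \eqref{far} for $\tau>0$. So the distance from $k_x'$ to $U$ is negligible.

The function $k_x''$ belongs to $\Pi_i$. It equals $N_i^{-\rho}\sum_lF(l/N_i)P_l(x,\cdot)$, where $F$ is supported in $[\ve/8,1+\ve]$ and its derivatives are bounded uniformly in $i$ and $n$. By \eqref{loc} it is negligible outside $\Omega_i^+$. By \eqref{landau} its distance to $V_i$ is negligible.

Finally, use \eqref{w3}, the bound $\lambda_l\ge l^2$, and the identity $\tau\beta-\mu=-(\tau+2\mu)/q$. They give
$$\|k_x'''\|_{2,\mu}\le(1+C\ve)\Big(\frac{c_d}{2\beta}\Big)^{1/2}L^{-d\beta}\,t(x)^{-(\tau+2\mu)/q}.$$
By \eqref{Phi}, the $L_{q,\mu}$ norm of the right side on $\{t>t_*\}$ is at most $(1+C\ve)\Phi(n)$. Together with \eqref{K}, this proves (a).

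\emph{Step 4: proof of {\rm(b)}.} Let $w_0=\sum_iN_i^{2\rho}\one_{\Omega_i}$. Choose $\chi_2\in C_c^\infty(0,\infty)$ with $0\le\chi_2(u)\le\min\{1,u^\rho\}$ and
$$\int_0^\infty\chi_2(u)^2u^{-2\rho}\,d(u^d)\ge(1-\ve)\Big(1+\frac1{2\beta}\Big).$$
The operators $E_i=\sum_l\chi_2(l/N_i)\Proj_l$ and $N_i^\rho E_iA$ are contractions on $L_{2,\mu}$. Both have kernels of the form \eqref{loc}, with uniform constants. Put $B_i=\one_{\Omega_i^-}N_i^\rho E_iA$. Split $f$, respectively $Af$, into its parts on and off $\Omega_i$. For $f\in L_2^0$ this gives, with a negligible $\epsilon_n$,
\begin{align*}
\|B_if\|_{2,\mu}^2&\le\int_{\Omega_i}f^2\,d\mm+\epsilon_n\|f\|_{2,\mu}^2,\\
\|B_if\|_{2,\mu}^2&\le N_i^{2\rho}\int_{\Omega_i}(Af)^2\,d\mm+\epsilon_n\|Af\|_{2,\mu}^2 .
\end{align*}
Sum the first inequality over an orthonormal basis of $V$ and the second over an orthonormal basis of $V^\perp$, and then sum over $i$. In terms of the Hilbert--Schmidt norm, we obtain
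$$\sum_i\|B_i\|_{HS}^2\le\dim V+\int\sigma_V^2\,w_0\,d\mm+o(1).$$
On the other hand, \eqref{w2} and \eqref{sum} give
$$\sum_i\|B_i\|_{HS}^2=\sum_i\int_{\Omega_i^-}\sum_l\chi_2\Big(\frac l{N_i}\Big)^2\frac{N_i^{2\rho}}{\lambda_l^\rho}P_l(x,x)\,d\mm\ge(1-C\ve)\Big(1+\frac1{2\beta}\Big)n .$$
Hence $\int\sigma_V^2w_0\,d\mm\ge(1-C\ve)n/(2\beta)$.

We have $w_0\le L^{2\rho}t^{-2\rho\tau/d}\one_{\{t>t_*\}}$. If $q>2$, then $\rho\tau/(d\theta)=2\mu+\tau$, and if $q=2$, then $\tau=0$. In both cases
$$\|w_0\|_{1/(2\theta),\mu}\le(1+C\ve)L^{2\rho}I_n^{2\theta}.$$
Since $\frac n{2\beta}L^{-2\rho}I_n^{-2\theta}=\Phi(n)^2$, normalizing $w_0$ proves (b).
\end{proof}

Since $\Phi$ is regularly varying, a factor $1+C\ve$ in the rank changes the bounds below only by a factor $1+O(\ve)$. It is therefore enough to prove the estimates up to such factors, and then to let $\ve\to0$.

\medskip

\noindent{\it Proof of Theorem \ref{T3} {\rm(i)}.}
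By Fubini's theorem, $(\EE\|R_V\|_{q,\mu}^q)^{1/q}=C(q)\|\sigma_V\|_{q,\mu}$. Let $V\supset U$ and $\ln(1/\delta)=o(n^{2/q})$. By \eqref{g1} and \eqref{weak}, both $[\|R_V\|_{q,\mu}]_\delta$ and $(\EE\|R_V\|_{q,\mu}^p)^{1/p}$ equal
$$C(q)\|\sigma_V\|_{q,\mu}+o(\Phi(n)),$$
uniformly in $V$. Proposition \ref{variance} (a) now gives the upper bounds. The lower bounds follow from \eqref{dom} with $V=V_0+U$ and Proposition \ref{variance} (b). \hfill$\Box$

\medskip

\noindent{\it Proof of Theorem \ref{T3} {\rm(ii)}.}
Write $\Phi=\Phi(n)\asymp L^{-\alpha}$ and $\Delta=\sqrt{2\ln(n/\delta)}$.

\emph{The upper estimate.} Take $V$ from Proposition \ref{variance} (a), and put $R=R_V$. The variables $z_\xi(R)$ are centered Gaussian with bounded variances, and $\#\Lambda(2^kL)\ll2^{k(d+1)}n$ for $k\ge0$. By the union bound, with probability at least $1-\delta/2$,
\begin{equation}\label{event}
|z_\xi(R)|\le C\Delta(1+h_\xi/L)^{\alpha/2}\qquad\text{for all }\xi .
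\end{equation}
Assume \eqref{event}, and put $R^J=\sum_{j\le J}\sum_{\xi\in\cX_j}z_\xi(R)e_\xi$. This is a polynomial of degree at most $2^J$. By \eqref{frame} and Lemma \ref{PX} (i), $\|R^J\|_\infty\ll\|R\|_\infty$ and $R^J\to R$ uniformly. Put $L'=\ve^{-2/\alpha}L$. If $h_J(x)\ge L'$, then \eqref{h}, \eqref{e} and \eqref{event} give
\begin{equation}\label{tail}
|R(x)-R^J(x)|\ll\Delta L^{-\alpha/2}\sum_{j>J}h_j(x)^{-\alpha/2}\ll\ve\Delta\Phi .
\end{equation}

Let $|R|$ attain its maximum at $x$, and choose $J$ with $2L'\le h_J(x)<4L'$. There is a node $y$ of some level $J'$, with $2^{J'-J}\asymp1/\ve$, such that $\dd(x,y)\le\ve2^{-J}$. By \eqref{h}, $h_J(y)\ge L'$ and $y\in\Lambda(C_\ve L)$. Bernstein's inequality on the great circle through $x'$ and $y'$ gives
$$|R^J(x)-R^J(y)|\le\ve\|R^J\|_\infty .$$
Applying \eqref{tail} at $x$ and at $y$, we obtain
$$(1-C\ve)\|R\|_\infty\le\max_{\xi\in\Lambda(C_\ve L)}|R(\xi)|+C\ve\Delta\Phi .$$
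The maximum is over at most $C_\ve n$ centered Gaussian variables with standard deviations at most $(1+C\ve)\Phi$. With probability at least $1-\delta/2$ it does not exceed $(1+C\ve)\Phi\sqrt{2\ln(C_\ve n/\delta)}$. Hence $[\|R\|_\infty]_\delta\le(1+C\ve)\Phi\Delta$, for $n$ large independently of $\delta$.

\emph{The lower estimate.} Let $\dim V_0\le n$ and $V_1=V_0+U$. By \eqref{weak}, $\sigma_{V_1}\le C_\ve\Phi$ on $\BB$. The weight $w$ of Proposition \ref{variance} (b) now defines a probability measure $d\varpi=w\,d\mm$. The quadratic form
$$f\mapsto\int\langle f,k_y-Q_{V_1}k_y\rangle^2\,d\varpi(y)$$
has trace at most $C_\ve\Phi^2$. Enlarge $V_1$ by its $\lfloor\ve n/2\rfloor$ leading eigenvectors, and call the result $V$. Then $\dim V\le(1+\ve)n$, and the vectors $\tilde k_y=k_y-Q_Vk_y$ satisfy
\begin{equation}\label{decor}
\int\langle f,\tilde k_y\rangle^2\,d\varpi(y)\le C_\ve\Phi^2n^{-1}\|f\|_{2,\mu}^2,\qquad f\in L_2^0 .
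\end{equation}

We have $\int\sigma_V^2\,d\varpi\ge(1-C_0\ve)\Phi^2$ and $\sigma_V\le C_\ve\Phi$. Therefore the set
$$\mathcal D=\{x:\sigma_V(x)^2\ge(1-(C_0+1)\ve)\Phi^2\}$$
has $\varpi(\mathcal D)\ge c_\ve$. Fix $x\in\mathcal D$, and apply \eqref{decor} with $f=\tilde k_x$ and Chebyshev's inequality. The points $y\in\mathcal D$ for which $R_V(x)$ and $R_V(y)$ have correlation greater than $\ve$ form a set of $\varpi$-measure at most $C_\ve/n$. Choosing points one after another, we find $x_1,\dots,x_m\in\mathcal D$ with $m\ge c_\ve n$ for which all pairwise correlations are at most $\ve$. By Slepian's inequality \cite[Section 3.3]{LT},
$$\PP\Big(\max_i\frac{R_V(x_i)}{\sigma_V(x_i)}>u\Big)\ge\PP\Big(\sqrt{1-\ve}\max_{1\le i\le m}g_i+\sqrt\ve\,g_0>u\Big),$$
where $g_0,\dots,g_m$ are independent standard normal variables.

For large $n$ and all $\delta\le1/2$,
$$m\,\PP(g_1>(1-\ve)\Delta)\ge m(\delta/n)^{1-\ve}\ge10\delta .$$
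So $\max_{1\le i\le m}g_i>(1-\ve)\Delta$ with probability at least $1-e^{-10\delta}\ge1.9\,\delta$. Independently, $g_0>-1$ with probability greater than $0.8$. Thus
$$\PP\big(\|R_V\|_\infty>(1-C\ve)\Phi\Delta\big)>\delta,$$
and \eqref{dom} gives the lower bound for $\lambda_{n,\delta}$.

In both parts $V\supset U$. By \eqref{g1} and \eqref{weak}, $(\EE\|R_V\|_\infty^p)^{1/p}$ differs from $[\|R_V\|_\infty]_{1/2}$ by at most $C_\ve\Phi=o(\Phi\sqrt{\ln n})$. This gives the formula for the average widths. \hfill$\Box$

\end{document}
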